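# The density jump and self-binding for a Bose gas with a wide Feshbach resonance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the atom–molecule model of a resonant Bose gas at zero temperature, with a lattice as the short-distance cutoff. We prove that, once the resonance is wide enough, the ground-state density jumps from zero to a finite value $n_c$ as the chemical potential is raised. This holds at unitarity and on both sides of it, and for any molecule–molecule repulsion, including a hard core. Below $n_c$ the energy density is exactly linear and the pressure vanishes. We find the asymptotic location and size of the jump. We also show that every finite cluster lies above the bulk liquid by a surface energy, so that no gas of dimers, Efimov trimers or larger clusters can intervene.

## I. Introduction

Mean-field theory predicts that bosons near a Feshbach resonance form atomic and molecular superfluids [1]. Whether these phases survive at low density was soon questioned. Basu and Mueller found a negative compressibility near the resonance, which molecular repulsion removes only at high density [2]. An instability also appears in the random-phase approximation [3].

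Lee and Lee [4] approached the problem with a one-loop renormalization group in $d=4-\epsilon$. They concluded that a gas with a wide resonance collapses in the dilute limit, while strong dimer–dimer repulsion can stabilize it. They also obtained a Fermi-like equation of state for the unstable atomic branch, which Jiang *et al.* carried to the next order in $\epsilon$ [5].

Later work suggests that the collapse ends in a self-bound liquid. The evidence comes from Monte Carlo calculations at unitarity [6], from effective theories near a zero of the scattering length [7], and from mean-field theory at a narrow resonance [8]. First-order transitions have also been reported for lattice atom–molecule mixtures [9]. Rigorous lower bounds linear in the particle number are known for attractive bosons with three-body repulsion [10]. To our knowledge, the absence of a dilute phase has not been proved for a resonant gas.

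The difficulty is that an approximate energy cannot decide the question. A gas of large, mutually repelling clusters would be a stable dilute phase, and its energy per particle could be arbitrarily close to that of the liquid. Any error proportional to the volume hides the difference.

Here we prove the collapse for the model of Ref. [4] on a lattice, in every dimension and with all few-body correlations included. We locate the vacant region around a given site and fill it with a piece of an exact ground state. The bulk energy of that piece need not be known, and all errors are proportional to its boundary. The main results are Theorems 1 and 2.

Section II defines the model and its wide-resonance limit. Section III establishes the density jump, and Sec. IV gives the equation of state and the cluster energies. Section V compares the results with earlier work and states their limits.

## II. The lattice theory

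We regularize the model of Refs. [1,4] on the torus $\Lambda=(\mathbb Z/L\mathbb Z)^d$, as in Ref. [11]. The lattice spacing $a_0$ is the unit of length and $1/(2ma_0^2)$ is the unit of energy. Let $a_i$ and $b_i$ annihilate atoms and molecules. On each site write $n_a=a^\dagger a$, $n_b=b^\dagger b$ and $n=n_a+2n_b$. The Hamiltonian is $H=\sum_{\langle ij\rangle}T_{ij}+\sum_ih_i$, where

$$T_{ij}=(a_i-a_j)^\dagger(a_i-a_j)+\tfrac12(b_i-b_j)^\dagger(b_i-b_j),$$

$$h=\delta_0n_b-g(b^\dagger a^2+a^{\dagger2}b)+\tfrac{u_1}2n_a(n_a-1)+\tfrac{u_2}2n_b(n_b-1)+u_3n_an_b-\mu n. \tag{1}$$

We take $g>0$, $u_1>0$, $u_3\ge0$ and $0<u_2\le\infty$. The value $u_2=\infty$ means that $n_b\le1$.

All off-diagonal elements of $T_{ij}$ and $h$ in the occupation basis are nonpositive. Moreover, $h$ conserves $n$, $T_{ij}$ conserves $n_i+n_j$, and

$$0\le T_{ij}\le2(n_i+n_j). \tag{2}$$

Two atoms with zero total momentum and energy $E$ feel the on-site potential $u_1+2g^2/(E-\delta_0)$. Let $U=u_1-2g^2/\delta_0$ be its value at $E=0$, and put $w=u_1-U$. In $d=3$ the scattering length and the width parameter are

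$$\frac1{a_s}=8\pi\Big(\frac1U-\frac1{U_c}\Big),\qquad R^*=\frac{8\pi w^2}{g^2U^2},$$

where $U_c\approx-7.914$ is fixed by Watson's integral. Here $-2R^*$ is the closed-channel part of the effective range. The wide-resonance limit is therefore $g\to\infty$ at fixed $U$. We allow any $U<0$, which includes the unitary point $U_c$ and both sides of it. Thus $w>u_1$ and $\delta_0=2g^2/w$.

We now introduce a large occupation scale $M$ and the variables $z=(x,y)=(n_a,n_b)/M$ and $s=n/M$.

*Finite $u_2$.* Put $M=\delta_0$. The mean-field energy of a site is $M^2F-\mu n$, with

$$F=y-\sqrt{2w}\,x\sqrt y+\tfrac12u_1x^2+u_3xy+\tfrac12u_2y^2 .$$

On the ray $y=rx$, let $D(r)=u_1+2u_3r+u_2r^2$. The minimum of $F/s$ on this ray lies at $x=2wr/D^2$ and equals $-R(r)$, where

$$R(r)=\frac{r}{1+2r}\,\frac{w-D(r)}{D(r)} .$$

This function is positive on the interval where $D<w$ and vanishes at its ends. As a function of $\ln r$, the first factor is strictly log-concave, while $w-D$ and $1/D$ are log-concave. Hence $R$ has a unique maximizer $r_*$. Since $F\ge0$ on the axes, $F/s$ has a unique minimizer $z_*$, with minimum $-\lambda<0$:

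$$\lambda=R(r_*),\quad x_*=\frac{2wr_*}{D(r_*)^2},\quad y_*=r_*x_*,\quad s_*=x_*+2y_* . \tag{3}$$

*Hard-core molecules.* Put $M=g$ and

$$F=\tfrac12u_1s^2+w^{-1}-\sqrt{w^{-2}+s^2}.$$

Then $F/s=u_1s/2-ws/(1+\sqrt{1+w^2s^2})$ is strictly convex and has negative slope at $s=0$. With $q=(\sqrt{1+8w/u_1}-1)/2$, its minimizer and its minimum $-\lambda$ are given by

$$s_*=\frac{\sqrt{q^2-1}}{w},\qquad \lambda=\frac{ws_*(q-1)}{q(q+1)} . \tag{4}$$

In this case we set $z_*=(s_*,0)$.

In both cases define

$$\varphi=F/s+\lambda\ge0,\qquad \Delta=|x-x_*|+|y-y_*| ,$$

so that $|s-s_*|\le2\Delta$. The function $\varphi$ vanishes only at the minimizer, is bounded away from zero as $s\to0$, and grows linearly at large $s$. For every $\eta>0$ there is therefore an $A$ such that, for large $M$ and all $n\ge1$,

$$\Delta\le\eta/2+A\varphi. \tag{5}$$

Below, $c,C,C_0,C_1$ denote positive constants that depend only on $d$, $U$ and the $u_\alpha$. Constants $C_\eta$ may also depend on $\eta$. We first fix a small $\eta\le x_*/8$ and then take $M$ large. Since $z_*$ and $\lambda$ are continuous in $U$, all constants can be chosen uniformly for $U$ in a compact subset of $(-\infty,0)$.

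## III. The phase diagram at zero temperature

### A. Stability conditions on a single site

**Lemma 1.** *There is a $C_0$ such that, for large $M$,*

$$h\ge\tfrac12Mn\varphi-(\mu+\lambda M+C_0)\,n. \tag{6}$$

*There is also a translation-invariant product state with $\langle\Delta\rangle=O(M^{-1/2})$ and energy per site at most $(C_0-\mu-\lambda M)\langle n\rangle$.*

*Proof.* Let $u_2<\infty$. Bounding each pair of off-diagonal elements by the corresponding diagonal ones gives

$$b^\dagger a^2+a^{\dagger2}b\le n_a\sqrt{n_b+1}+(n_a+2)\sqrt{n_b}=2n_a\sqrt{n_b}+\xi .$$

The remainder obeys $\xi\le n$ and $\xi\le n/\sqrt{n_b}$, and $g=\sqrt{wM/2}$. If $n_b\ge My_*/2$, then $g\xi\le Cn$. Otherwise $\varphi\ge c$, and $g\xi\le\frac12Mn\varphi$ for large $M$. The remaining terms of $h$ differ from their mean-field values by $O(n)$. Since $M^2F=Mn(\varphi-\lambda)$, Eq. (6) follows. The uniform coherent state with positive amplitudes and mean occupations $Mz_*$ has no kinetic energy. Its energy per site is $-(\mu+\lambda M)\langle n\rangle$.

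Let $u_2=\infty$. At fixed $n\ge2$, the operator $h+\mu n$ is a $2\times2$ matrix. Its diagonal entries are at least $u_1n^2/2-Cn$ and $\delta_0+u_1n^2/2-Cn$, and its off-diagonal entry has modulus at most $gn$. Its lower eigenvalue is therefore at least $M^2F-Cn$. The same bound holds for $n=1$, which gives Eq. (6). For the product state, take coherent atoms with mean number $Ms_*$, and put the molecule in the lower eigenstate of $\delta_0n_b-gMs_*(b+b^\dagger)$. The energy per site is $-(\mu+\lambda M)\langle n\rangle+O(M)$. ∎

Equation (6) shows that $h$ grows quadratically with $n$, so ground states exist. Let $E_0$ be their energy. The pressure $P(\mu)=-\lim_{L\to\infty}E_0/L^d$ also exists. Indeed, box energies with free boundaries are superadditive because $T_{ij}\ge0$. Restoring the periodic bonds costs $o(L^d)$, by Eq. (2) and the bound $\sum_i\langle n_i^2\rangle=O(L^d)$.

The pressure is nonnegative, nondecreasing and convex. Put $\mu_c=\sup\{\mu:P(\mu)=0\}$. Lemma 1 gives

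$$|\mu_c+\lambda M|\le C_0 . \tag{7}$$

From now on we work in the window $|\mu+\lambda M|\le C_0+1$, whose upper end we call $\mu_1$.

For a small $\theta>0$, let $W=\theta n(n+M)$, which commutes with $h$. Let $G$ be the spectral projection onto $\{h<W\}$, and let $B=1-G$. We call a site *good* or *bad* according to these projections. An empty site is bad, and $h\ge W$ on every bad site.

**Lemma 2.** *One can choose $\theta$, depending on $\eta$, so that for large $M$ we have $G\Delta G\le\eta G$, and $|s-s_*|\le2\eta$ on the range of $G$.*

*Proof.* All the operators involved conserve $n$, so take a unit vector in the range of $G$ with definite $n$. Equation (6) gives $\frac12\langle\varphi\rangle\le\theta(1+s)+(2C_0+1)/M$. Using Eq. (5) and $s\le s_*+2\langle\Delta\rangle$, we obtain

$$\langle\Delta\rangle\le\tfrac\eta2+2A\theta\big(1+s_*+2\langle\Delta\rangle\big)+2A(2C_0+1)/M .$$

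For small $\theta$ and large $M$ this implies $\langle\Delta\rangle\le\eta$, and hence $|s-s_*|\le2\eta$. ∎

In particular, a good site has $\frac34Ms_*\le n\le\frac54Ms_*$.

### B. The cluster of bad sites

Call two sites linked if their lattice distance is at most two. Let $\Gamma$ be the linked cluster of bad sites containing the origin, with $\Gamma=\emptyset$ if the origin is good. Let $S(\Gamma)$ consist of the sites outside $\Gamma$ that are linked to it, and set $S(\emptyset)=\{0\}$. The projections

$$\Pi_\Gamma=\prod_{i\in\Gamma}B_i\prod_{j\in S(\Gamma)}G_j$$

are mutually orthogonal and sum to one.

We call the bonds leaving $\Gamma$ *cut bonds* and denote their number by $|\partial\Gamma|$. For nonempty $\Gamma$ we have $|S(\Gamma)|\le2d|\partial\Gamma|$. Write $W_\Gamma=\sum_{i\in\Gamma}W_i$. The next lemma bounds the energy needed to measure $\Gamma$, in the spirit of the IMS localization formula [12].

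**Lemma 3.** *For large $M$,*

$$H\ge\sum_\Gamma\Pi_\Gamma\Big(H-\tfrac12W_\Gamma-C_\eta|S(\Gamma)|\Big)\Pi_\Gamma .$$

*Proof.* Decompose a vector as $\psi=\sum_\sigma\psi_\sigma$, where $\sigma$ labels every site as good or bad. The $h_i$ preserve the labels. Hence the expectation of $H-\sum_\Gamma\Pi_\Gamma H\Pi_\Gamma$ is a sum of terms $2\,\mathrm{Re}\langle\psi_\sigma,T_{jk}\psi_{\sigma'}\rangle$. In each term, $\sigma$ and $\sigma'$ agree outside the bond $jk$ and $\Gamma(\sigma)\ne\Gamma(\sigma')$.

Explore the two clusters from the origin in the same order. The explorations coincide until they reach a site whose labels differ, and this site lies on the bond. We may therefore choose the names so that $j\in\Gamma(\sigma)$ and $j\in S(\Gamma(\sigma'))$.

The site $j$ is good in $\sigma'$, and $T_{jk}$ changes $n_j$ by at most two. We may thus replace $\psi_\sigma$ by $X\psi_\sigma$, where $X$ projects onto $n_j\ge Ms_*/2$. For any $\kappa>0$, Eq. (2) gives

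$$2|\langle X\psi_\sigma,T_{jk}\psi_{\sigma'}\rangle|\le4\kappa\|(n_j+n_k)X\psi_\sigma\|^2+\kappa^{-1}\|\psi_{\sigma'}\|^2 .$$

If $k$ is good in $\sigma$, then $n_k\le\frac52n_j$ on $X\psi_\sigma$. If $k$ is bad, then $k\in\Gamma(\sigma)$. In both cases the first term is at most

$$C\kappa\theta^{-1}\sum_{i\in\{j,k\}\cap\Gamma(\sigma)}\langle\psi_\sigma,W_i\psi_\sigma\rangle .$$

For a given bond, a labelling belongs to at most three pairs, and each site belongs to $2d$ bonds. If $\kappa$ is a small multiple of $\theta$, the first terms sum to at most $\frac12W_\Gamma$ in each sector. The second terms sum to at most $6d\kappa^{-1}|S(\Gamma)|$. ∎

### C. Filling the cluster

We call a state *dense* if $\langle\Delta_i\rangle\le2\eta$ on every site.

**Lemma 4.** *Let $\eta$ be small and $M$ large. Let $\omega$ be a dense translation-invariant state with finite energy per site $e_\omega$. If $\Gamma\ne\emptyset$ and $\psi$ is a unit vector in the range of $\Pi_\Gamma$, then*

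$$\langle H\rangle_\psi\ge E_0-e_\omega|\Gamma|+\tfrac34\langle W_\Gamma\rangle_\psi+\tfrac14x_*M|\partial\Gamma| .$$

*Proof.* Let $H_{\rm in}$ and $H_{\rm out}$ contain the terms of $H$ lying entirely inside and entirely outside $\Gamma$.

*(i) The energy of the boundary.* On $\psi$ we have $H_{\rm in}\ge W_\Gamma$. A cut bond with $i\in\Gamma$ satisfies $T_{ij}\ge\frac12n_{a,j}-n_{a,i}$, and Lemma 2 gives $\langle n_{a,j}\rangle\ge\frac34Mx_*$. The terms $n_{a,i}$ sum to at most $\frac14W_\Gamma$ once $\theta M\ge8d$. Thus

$$\langle H\rangle_\psi\ge\langle H_{\rm out}\rangle_\psi+\tfrac34\langle W_\Gamma\rangle_\psi+\tfrac38x_*M|\partial\Gamma| . \tag{8}$$

*(ii) Replacing the interior.* Let $\rho$ be the tensor product of the reduced state of $\omega$ on $\Gamma$ and that of $\psi$ outside $\Gamma$. In each lattice direction, $\Gamma$ contains at most $|\Gamma|$ bonds. Translation invariance and $T_{ij}\ge0$ therefore give

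$$\mathrm{tr}\,\rho(H_{\rm in}+H_{\rm out})\le e_\omega|\Gamma|+\langle H_{\rm out}\rangle_\psi . \tag{9}$$

In $\rho$, every site of $\Gamma\cup S(\Gamma)$ has $\langle\Delta\rangle\le2\eta$, and hence $\langle n\rangle\le CM$. The two parts need not be phase coherent, however. We create coherence by randomizing the occupation numbers along the cut.

*(iii) Random shifts.* Put $\ell=\lceil1/\eta\rceil$. For finite $u_2$, let $K=\{-\ell,\dots,\ell\}^2$ and $\eta_0=\min(x_*,y_*)/4$. For the hard core, let $K=\{-\ell,\dots,\ell\}\times\{0\}$ and $\eta_0=x_*/4$.

Fix a smooth function $\vartheta(z)\in[0,\pi/2]$ that equals $0$ for $\Delta\le\eta_0$ and $\pi/2$ for $\Delta\ge2\eta_0$. Write $\chi=\cos\vartheta$ and $\bar\chi=\sin\vartheta$. Let $V_k$ shift the occupations $\nu=(n_a,n_b)$ of a site to $\nu+k$. For large $M$, the single-site map

$$\Phi(\rho)=\bar\chi\rho\bar\chi+|K|^{-1}\sum_{k\in K}V_k\chi\rho\chi V_k^\dagger$$

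is well defined, completely positive and trace preserving. Apply it once at each endpoint of the cut bonds, and call the result $\rho'$.

Each of $O=h,n_a,n_b,a,b$ has matrix elements $\langle\nu+e|O|\nu\rangle=O_e(\nu)$ for finitely many steps $e$. The corresponding elements of $\Phi^*(O)-O$, where $\Phi^*$ is the dual map, are

$$[\cos(\vartheta-\vartheta')-1]\,O_e(\nu)+\frac{\chi\chi'}{|K|}\sum_{k\in K}[O_e(\nu+k)-O_e(\nu)] .$$

The primes denote evaluation at $\nu+e$. Both terms vanish unless $\nu$ or $\nu+e$ has $\Delta\le2\eta_0$.

In that region the occupations being shifted are of order $M$. Hence $O_e=O(M^\gamma)$, and its second derivatives in those occupations are $O(M^{\gamma-2})$. Here $\gamma=2$ for $h$, $\gamma=1$ for $n_a$ and $n_b$, and $\gamma=\frac12$ for $a$ and $b$. We have $\vartheta-\vartheta'=O(1/M)$, and the terms linear in $k$ cancel because $K=-K$. Therefore

$$\|\Phi^*(O)-O\|\le C\ell^2M^{\gamma-2}. \tag{10}$$

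An uncut bond that touches a treated site has both ends in $\Gamma\cup S(\Gamma)$, where $\langle n\rangle\le CM$. By Eq. (10) and the Schwarz inequality, its energy changes by at most $C_\eta$. The same bound holds for each treated $h_i$. Thus Eq. (9) holds for $\rho'$ with an extra term $C_\eta|\partial\Gamma|$.

*(iv) The trial state.* Let $p$ be the diagonal of $\rho'$ in the occupation basis, and take the unit vector $\Psi=\sqrt p$. The off-diagonal elements of $H_{\rm in}+H_{\rm out}$ are nonpositive, and $|\rho'(\nu,\nu')|\le\sqrt{p(\nu)p(\nu')}$. Hence

$$\langle H_{\rm in}+H_{\rm out}\rangle_\Psi\le\mathrm{tr}\,\rho'(H_{\rm in}+H_{\rm out}).$$

This is the lattice form of the convexity inequality for gradients [13].

The vector $\Psi$ is a product across the cut, so $\langle a_i^\dagger a_j\rangle=\langle a_i\rangle\langle a_j\rangle$ on a cut bond. Let $e$ add one atom at a treated site $i$. The maps on different sites commute, so we may apply the one at $i$ last. Let $f$ be $\chi_i^2$ times the diagonal just before this step. Then $p(\nu)$ and $p(\nu+e)$ are both at least

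$$|K|^{-1}\sum_{k\in K,\;k+e\in K}f(\nu-k).$$

This sum contains a fraction $1-1/(2\ell+1)\ge1-\eta$ of the shifts. Consequently

$$\langle a_i\rangle_\Psi=\sum_\nu\sqrt{(n_{a,i}+1)\,p(\nu)\,p(\nu+e)}\ge(1-\eta)\,\mathrm{tr}\,\rho\,\chi_i^2\sqrt{n_{a,i}-\ell}\,.$$

Pointwise, $\chi^2\sqrt{n_a-\ell}\ge\sqrt{Mx_*}\,(1-C\Delta-C\ell/M)$. For large $M$ it follows that $\langle a_i\rangle_\Psi\ge(1-C\eta)\sqrt{Mx_*}$. We also have $\langle n_{a,i}\rangle_\Psi\le M(x_*+2\eta)+\ell$.

The same estimates hold for molecules when $u_2<\infty$. For the hard core, the molecular part of $T_{ij}$ is at most $2$. Every cut bond therefore has $\langle T_{ij}\rangle_\Psi\le C_1\eta M+C_\eta$, and the variational principle gives

$$E_0\le\langle H_{\rm out}\rangle_\psi+e_\omega|\Gamma|+(C_1\eta M+C_\eta)|\partial\Gamma| . \tag{11}$$

Choose $\eta$ so that $C_1\eta\le x_*/16$, and then $M$ so that $C_\eta\le x_*M/16$. Equations (8) and (11) now prove the lemma. ∎

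### D. The density jump

Combine Lemmas 3 and 4, and use $H\ge E_0$ in the sector $\Gamma=\emptyset$. For large $M$ and any $\omega$ as in Lemma 4, we obtain

$$H-E_0\ge-C_\eta G_0+\sum_{\Gamma\ne\emptyset}\Pi_\Gamma\Big(-e_\omega|\Gamma|+\tfrac14W_\Gamma+\tfrac18x_*M|\partial\Gamma|\Big). \tag{12}$$

This operator inequality plays the role of Peierls' contour estimate [14]. It already contains the sum over clusters, so no counting of contours is needed.

**Lemma 5.** *If some dense translation-invariant state has $e_\omega L^d\le-M$, then every ground state is dense.*

*Proof.* A nonempty $\Gamma$ either has a cut bond or equals $\Lambda$. In both cases the bracket in Eq. (12) is at least $cM+\frac14W_0$. The nonempty sectors sum to $B_0$, so every ground state satisfies

$$\langle B_0(M+W_0)\rangle\le C_\eta . \tag{13}$$

Since $\Delta\le C_\eta(M+W)/M$, Lemma 2 gives

$$\langle\Delta_0\rangle^{1/2}\le\langle G_0\Delta_0G_0\rangle^{1/2}+\langle B_0\Delta_0B_0\rangle^{1/2}\le\sqrt\eta+\sqrt{C_\eta/M}\le\sqrt{2\eta}.$$

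The choice of origin was arbitrary. ∎

We can now let the exact ground states serve as their own reference states.

**Theorem 1.** *Fix $d\ge1$, $u_1>0$, $0<u_2\le\infty$, $u_3\ge0$ and $U<0$. There is a $g_0$ such that, for every $g\ge g_0$,*

$$P(\mu)=0\quad\text{for }\mu\le\mu_c,\qquad n_c\equiv P'(\mu_c^+)>0 .$$

*As $L\to\infty$, the ground-state density tends to zero for $\mu<\mu_c$, and its lower limit is at least $n_c$ for every $\mu>\mu_c$. As $g\to\infty$,*

$$\mu_c=-\lambda M+O(1),\qquad n_c=s_*M\,[1+o(1)], \tag{14}$$

*with $\lambda$ and $s_*$ given by Eq. (3) or Eq. (4). The threshold $g_0$ is uniform for $U$ in compact subsets of $(-\infty,0)$.*

*Proof.* Call $\mu$ admissible if all its ground states are dense for all large $L$. The product state of Lemma 1 and Lemma 5 show that $\mu_1$ is admissible.

Suppose that $\mu\in(\mu_c,\mu_1]$ is admissible, and let $\omega$ be the translation average of one of its ground states. The density of $\omega$ is at most $2Ms_*$. Take any $\mu'$ with

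$$\mu-\frac{P(\mu)}{4Ms_*}\le\mu'\le\mu .$$

At $\mu'$, the energy per site of $\omega$ is at most $-P(\mu)/2+o(1)$ as $L\to\infty$. Hence $\mu'>\mu_c$, and $\mu'$ is admissible by Lemma 5.

The step length is bounded below on every compact subinterval of $(\mu_c,\mu_1]$. Iteration therefore shows that all of $(\mu_c,\mu_1]$ is admissible.

By convexity, every limit point of the ground-state density lies between the one-sided derivatives of $P$. Thus $|P'/M-s_*|\le4\eta$ wherever $P'$ exists in $(\mu_c,\mu_1)$. Letting $\mu\downarrow\mu_c$ gives $|n_c/M-s_*|\le4\eta$, so $n_c>0$. The statements about the density follow from the same convexity property. Equation (14) follows from Eq. (7) and the fact that $\eta$ can be taken arbitrarily small. ∎

The result holds at fixed $g$, with the thermodynamic limit taken first. Equation (13) also shows that, however close $\mu>\mu_c$ is to the transition, a site is empty with probability at most $C_\eta/M$ for large $L$.

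## IV. The equilibrium properties at zero temperature

The lowest energy per site at mean density $\bar n$ is the Legendre transform $e(\bar n)=\sup_\mu[\mu\bar n-P(\mu)]$. Theorem 1 determines the equation of state at all low densities:

$$e(\bar n)=\mu_c\bar n,\qquad \mu=\mu_c,\qquad P=0\qquad(0<\bar n\le n_c). \tag{15}$$

In $d=3$, restoring units gives $n_c\propto1/(R^*a_0^2)$ for finite $u_2$, and $n_c\propto1/(R^{*1/2}a_0^{5/2})$ for the hard core. In both cases $n_ca_0^3\to\infty$ in the wide-resonance limit. The interval in Eq. (15) thus contains the whole dilute regime.

We next compare the liquid with finite clusters. Let $E_N$ be the infimum of the energy at $\mu=0$ on $\mathbb Z^d$, in the sector $\sum_in_i=N$. We keep $\eta$ fixed and absorb it into the constants.

**Theorem 2.** *Under the hypotheses of Theorem 1, and for large $g$, there is a $c>0$ independent of $g$ and $N$ such that*

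$$E_N\ge\mu_cN+c\,M^{1/d}N^{1-1/d}\qquad\text{for all }N\ge1 .$$

*Moreover, $E_N/N\to\mu_c$ as $N\to\infty$.*

*Proof.* It suffices to consider an $N$-particle state $\psi$ supported in a finite box $Q$. Embed $Q$ in a large torus, away from the origin. The sites outside $Q$ are empty, so only clusters $\Gamma\supset\Lambda\setminus Q$ contribute to Eq. (12).

Take $\mu\in(\mu_c,\mu_1]$, and let $\omega$ be a translation-averaged ground state. It is dense for large $L$, and $E_0=e_\omega L^d\le0$. Equation (12) becomes

$$\langle H\rangle_\psi\ge e_\omega|Q|+\sum_\Gamma\Big\langle\Pi_\Gamma\big(\tfrac14W_\Gamma+\tfrac18x_*M|\partial\Gamma|\big)\Big\rangle_\psi . \tag{16}$$

Let $N_>$ count the particles on sites with $n_i>2Ms_*$. On these sites $\varphi\ge c$, so Eq. (6) gives $\langle H\rangle_\psi\ge cM\langle N_>\rangle-CN$. If $\langle N_>\rangle>N/4$, then $\langle H\rangle_\psi\ge cMN$ for large $M$.

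Otherwise $N_>\le N/2$ with probability at least $\frac12$. The $n_i$ and the $\Pi_\Gamma$ commute, and on this event there are two possibilities.

1. The cluster $\Gamma$ holds at least $N/4$ particles. Then $W_\Gamma\ge\theta MN/4$.
2. At least $N/4$ particles lie outside $\Gamma$ on sites with $n_i\le2Ms_*$. Then $|\Lambda\setminus\Gamma|\ge N/(8Ms_*)$. The edge-isoperimetric inequality on $\mathbb Z^d$ states that a finite set $Y$ has at least $2d|Y|^{1-1/d}$ outgoing bonds. Hence $|\partial\Gamma|\ge c(N/M)^{1-1/d}$.

Since $MN\ge M^{1/d}N^{1-1/d}$, every case gives

$$\langle H\rangle_\psi\ge e_\omega|Q|+cM^{1/d}N^{1-1/d}.$$

Let $L\to\infty$ and then $\mu\downarrow\mu_c$. Then $e_\omega\to-P(\mu_c)=0$, which proves the lower bound.

For the limit, note that $E_N$ is subadditive, so $E_N/N$ converges to its infimum. For $\mu\in(\mu_c,\mu_1]$, restrict $\omega$ to a large box and leave the exterior empty. The bulk energy is negative, while the cost of the cut is proportional to the surface. Some $N$ therefore has $E_N<\mu N$, and the infimum is at most $\mu_c$. ∎

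The infimum of $E_N/N$ is thus attained by no finite cluster. Dimers, Efimov trimers and all larger bound states have a higher energy per particle than the liquid.

## V. Conclusions and discussions

We have proved that a lattice-regularized Bose gas with a wide Feshbach resonance passes directly from the vacuum to a self-bound liquid. There is no dilute equilibrium phase with positive pressure.

This strengthens the stability result of Lee and Lee [4] in three ways. First, their one-loop argument near four dimensions is replaced by a proof valid in $d=3$, which includes the three-body effects they set aside. Second, we determine the outcome of the collapse, through Eqs. (14) and (15) and Theorem 2. Third, their unstable window closes as $u_2\to\infty$, whereas we find that even hard-core molecules leave the whole dilute regime unstable.

Equation (15) also shows that the law $P\propto\bar n^{5/3}$ of Refs. [4,5] is not the equilibrium equation of state at any dilute density. This agrees with its interpretation there as a property of an excited branch. Our results do not address the lifetime of that branch.

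The function $F$ for finite $u_2$ is the standard mean-field energy [1,2], and the picture of a liquid coexisting with the vacuum is that of Refs. [2,6–8]. What is new is that the jump is established for the exact ground state. Quantum versions of Peierls' argument have a long history [15]. The version given here needs no spectral gap, no symmetry between the two phases and no reflection positivity.

Several limits remain. The liquid forms at the cutoff scale, so $\mu_c$ and $n_c$ are not universal. The threshold $g_0$ depends on the repulsions, and we have not estimated it. We have not proved that the liquid is Bose condensed. Narrow resonances, continuum regularizations and nonzero temperatures are not covered.

## References

1. L. Radzihovsky, J. Park, and P. B. Weichman, Phys. Rev. Lett. **92**, 160402 (2004); M. W. J. Romans, R. A. Duine, S. Sachdev, and H. T. C. Stoof, *ibid.* **93**, 020405 (2004).
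2. S. Basu and E. J. Mueller, Phys. Rev. A **78**, 053603 (2008).
3. L. Yin, Phys. Rev. A **77**, 043630 (2008).
4. Y.-L. Lee and Y.-W. Lee, *The universality and stability for a dilute Bose gas with a Feshbach resonance*, arXiv preprint (January 2010).
5. S.-J. Jiang, W.-M. Liu, G. W. Semenoff, and F. Zhou, Phys. Rev. A **89**, 033614 (2014).
6. J. Carlson, S. Gandolfi, U. van Kolck, and S. A. Vitiello, Phys. Rev. Lett. **119**, 223002 (2017).
7. W. Zwerger, arXiv:1906.01273; D. T. Son, M. Stephanov, and H.-U. Yee, arXiv:2006.01156.
8. K. Wang, T. Preis, and D. T. Son, *Droplets of bosons at a narrow resonance*, arXiv:2407.03102.
9. L. de Forges de Parny, V. G. Rousseau, and T. Roscilde, arXiv:1409.0284; L. de Forges de Parny and V. G. Rousseau, arXiv:1607.03248.
10. A. Triay and F. L. A. Visconti, arXiv:2610.37565.
11. K. Sengupta and N. Dupuis, arXiv:cond-mat/0406396; V. G. Rousseau and P. J. H. Denteneer, arXiv:0710.2220.
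12. H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).
13. E. H. Lieb and M. Loss, *Analysis*, 2nd ed. (American Mathematical Society, 2001).
14. R. Peierls, Proc. Cambridge Philos. Soc. **32**, 477 (1936).
15. J. Fröhlich and E. H. Lieb, Commun. Math. Phys. **60**, 233 (1978); C. Borgs, R. Kotecký, and D. Ueltschi, *ibid.* **181**, 409 (1996); C. Yin and A. Lucas, arXiv:2603.13212.
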